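\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{col}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetric statistics]{Edgeworth expansions of arbitrary order and optimal remainders for symmetric statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the Edgeworth expansion of an asymptotically linear symmetric statistic of $N$ observations can be continued when smoothness is required only of the distribution of its linear part. If the Hoeffding kernels of orders $2,\dots,d$ have large rank and enough moments are finite, then $2d-2$ terms are valid, with remainder $O(N^{-d+1/2+\e})$. The exponent $d-1/2$ is best possible for every $d$. For the two-term expansion we obtain the exact order $O(N^{-3/2})$ when the non-reducible part of the quadratic kernel has nine non-zero eigenvalues. This holds for general symmetric statistics whose linear part has an absolutely continuous component, and under Cram\'er's condition alone for $U$-statistics of degree two.
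\end{abstract}
\maketitle

\section{Introduction and Results}

{\bf 1.1.} The distribution function of a standardized sum of $N$ independent copies of a random variable $Y$ with a third moment is normal up to $O(N^{-1/2})$. Suppose that $Y$ has enough moments and satisfies Cram\'er's condition $\limsup_{|t|\to\infty}|\E e^{itY}|<1$. Then $s$ terms of the Edgeworth series reduce the error to $O(N^{-(s+1)/2})$, for every $s$, see Petrov (1975) \cite{P}. The same is true of smooth functions of sample means, under multivariate or conditional forms of Cram\'er's condition \cite{BhG,BaiR,WHB}.

Much less is known for a general asymptotically linear symmetric statistic, which need not depend smoothly on the observations. The Berry--Esseen bound is due to van Zwet (1984) \cite{vZ}. With Cram\'er's condition on the linear part, Bentkus, G\"otze and van Zwet (1997) \cite{BGZ97} obtained one term and the remainder $O(N^{-1})$. The second term was justified for $U$-statistics of degree two by Callaert, Janssen and Veraverbeke (1980) \cite{CJV} and Bickel, G\"otze and van Zwet (1986) \cite{BGZ86}. Bloznelis and G\"otze (2022) \cite{BlG} justified it for general symmetric statistics, with remainder $O(N^{-1-\nu})$ for some $0<\nu<10^{-3}$.

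These results leave two questions. What is the true size of the remainder after two terms? How many further terms are valid? We answer both for statistics whose Hoeffding kernels have sufficiently large rank. In contrast to the case of sums, the series can break down after finitely many terms although all kernels are bounded. The point up to which it is always valid is determined by the orders of the kernels that have large rank.

\medskip
{\bf 1.2.} Let $X,X_1,\dots,X_N$ be independent observations with law $P_X$ on a measurable space. Let $\TT$ be a symmetric function of $X_1,\dots,X_N$ with $\E\TT=0$ and $\E\TT^2=1$. All of these may depend on $N$. We write Hoeffding's decomposition \cite{H} as
\[
\TT=\sum_{\emptyset\ne A\subset\{1,\dots,N\}}T_A,\qquad T_A=N^{1/2-j}g_j(X_i:i\in A),\quad j=|A|.
\]
The kernels $g_j$ are symmetric and degenerate, that is, they integrate to zero in each argument. Put $g=g_1$ and $\psi=g_2$.

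Fix an integer $d\ge2$ and put $q=3d$. The stochastic expansion of $\TT$ is $\TT_q=\sum_{|A|\le q}T_A$. Let $\kappa_r$ be its $r$th cumulant and $\lambda_r=N^{r/2-1}\kappa_r$. Define polynomials $P_l$ by the formal identity
\[
\exp\Bigl\{\sum_{r\ge3}\lambda_rz^{r-2}\frac{(it)^r}{r!}\Bigr\}=1+\sum_{l\ge1}z^lP_l(it).
\]
The $s$-term Edgeworth expansion $G_s$ vanishes at $-\infty$ and has the Fourier--Stieltjes transform
\[
\hat G_s(t)=e^{-t^2/2}\Bigl(1+\sum_{l=1}^sN^{-l/2}P_l(it)\Bigr).
\]
The usual computation of $\lambda_3,\lambda_4$ shows that $G_2$ agrees up to $O(N^{-3/2})$ with the expansion used in \cite{BGZ86,BlG}. We shall estimate
\[
\Delta_s=\sup_x|\P\{\TT\le x\}-G_s(x)|.
\]

\medskip
{\bf 1.3.} In the following conditions $M\ge1$ and $0<\delta<1$ are constants, and $\|\cdot\|_p$ is the $L^p$ norm with respect to a power of $P_X$.

\smallskip
(i) {\it Moment conditions.} We have $\|g_j\|_p\le M$ for $j\le q$, and $\E(\TT-\TT_q)^2\le M^2N^{-q}$.

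The last inequality follows from a bound on the normalized difference of order $q+1$ of $\TT$, see \cite{BGZ97} and Appendix 1 of \cite{BlG}.

\smallskip
(ii) {\it Cram\'er type condition.} We have $|\E e^{ivg(X)}|\le1-\delta$ for $1\le|v|\le N^{1/2}$.

In one case we need the following stronger form.

(ii$'$) {\it Absolutely continuous component.} The law of $g(X)$ dominates $\delta\varpi(z)\,dz$ for some probability density $\varpi\le M$.

\smallskip
An example of G\"otze and van Zwet (see \cite{BGZ97} and Example 1 of \cite{BlG}) shows that such conditions do not even give $\Delta_2=o(N^{-1})$. The non-linear part has to be taken into account.

\smallskip
(iii) {\it Rank condition for $g_j$.} There are real functions $f_{l,a}$, $l\le j$, $a\le k$, with $\|f_{l,a}\|_2\le1$ and
\[
\E\,g_j(X_1,\dots,X_j)f_{1,a_1}(X_1)\cdots f_{j,a_j}(X_j)=
\begin{cases}\delta,&a_1=\dots=a_j,\\0,&\text{otherwise.}\end{cases}
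\]
In the language of tensors, $g_j$ has subrank at least $k$. See \cite{CY} for the relation between small subrank and representations by short sums of products. For $j=2$, condition (iii) holds if the integral operator with kernel $\psi$ has $k$ eigenvalues of modulus at least $\delta$.

For the two-term expansion we use an explicit version of it. Let $\psi^{**}$ be obtained from $\psi$ by projecting, in each argument, onto the orthogonal complement of $g$. The non-reducibility condition of \cite{BlG} is a lower bound for $\|\psi^{**}\|_2$.

\smallskip
(iv) {\it Eigenvalue condition.} The operator with kernel $\psi^{**}$ has nine eigenvalues, counted with multiplicity, of modulus at least $\delta$.

\medskip
{\bf Example 1.} Let the $X_i$ be standard Cauchy variables, and let $\mathbb W_d$ be the number of $d$-element sets $A$ with $\sum_{i\in A}X_i>0$. For $d=2$ this is Wilcoxon's one-sample $U$-statistic. After standardization, $\mathbb W_d$ satisfies (i), (ii$'$) and (iv), and it satisfies (iii) for $2\le j\le d$ and every $k$, see Appendix 2. But it takes values in a lattice of span $\asymp N^{-d+1/2}$, so its distribution function has jumps of at least that order.

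\medskip
Our first theorem shows that nothing much worse can happen.

\begin{tm}\label{T1}
For every $d\ge2$ and $\e>0$ there are $p$ and $k$ with the following property. Assume {\rm(i)} and {\rm(ii)}, and assume {\rm(iii)} for all members of a chain
\[
2=j_1<\dots<j_l=d,\qquad j_{i+1}<2j_i .
\]
Then, with $C$ depending only on $d,\e,M,\delta$,
\[
\Delta_s\le C\bigl(N^{-(s+1)/2}+N^{-d+1/2+\e}\bigr),\qquad 0\le s\le2d-2.
\]
\end{tm}

Taking $\e<1/2$, we get the classical remainder $O(N^{-(s+1)/2})$ for $s\le2d-3$. If the conditions hold for all $d,p,k$, with constants allowed to depend on them, then every order of the series is valid.

For two terms the factor $N^\e$ can be removed.

\begin{tm}\label{T2}
There is an absolute constant $p$ with the following property. Assume {\rm(i)} with $d=2$, assume {\rm(iv)}, and suppose that either
\begin{enumerate}
\item[(a)] condition {\rm(ii$'$)} holds, or
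\item[(b)] $g_j=0$ for $j\ge3$ and condition {\rm(ii)} holds.
\end{enumerate}
Then $\Delta_2\le CN^{-3/2}$, where $C$ depends only on $M$ and $\delta$.
\end{tm}

The exponents in both theorems, and the restriction $j_{i+1}<2j_i$, are best possible.

\begin{tm}\label{T3}
Let $d\ge2$, and let $\mathcal D$ be a finite set of integers $\ge2$ with no element strictly between $d$ and $2d$. There is a sequence of symmetric statistics with $\liminf_NN^{d-1/2}\Delta_s>0$ for every $s$ which satisfies the following conditions, with constants independent of $N$: {\rm(i)} for all $p$ and $q$, {\rm(ii$'$)}, {\rm(iv)}, and {\rm(iii)} for all $j\in\mathcal D$ and all $k$.
\end{tm}

{\bf Remark 1.} Suppose that the kernels known to have large rank are those with orders in a finite set $\mathcal D\ni2$. Let $d$ be the least element of $\mathcal D$ with $\mathcal D\cap(d,2d)=\emptyset$. By Theorems \ref{T1} and \ref{T3}, the supremum of the exponents that can be guaranteed is exactly $d-1/2$.

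{\bf Remark 2.} Our hypotheses are stronger than those of \cite{BlG}, where one non-zero eigenvalue and slightly more than four moments suffice for $o(N^{-1})$. The values of $p$ and $k$ produced here are large. We do not know the least number of eigenvalues that can replace nine in (iv). Nor do we know whether $\e$ can be removed from Theorem \ref{T1} outside the cases covered by Theorem \ref{T2}.

\medskip
{\bf 1.4.} For comparison with \cite{CJV,BGZ86} we specialize to $U$-statistics with a fixed kernel. Since $\psi-\psi^{**}$ has rank at most two, Theorem \ref{T2} gives the following.

\begin{col}
Consider a standardized $U$-statistic with fixed law $P_X$ and fixed kernel $h\in L^p$, where $p$ is as in Theorem \ref{T2}. Let $h_1,h_2$ be the first two Hoeffding projections of $h$, and suppose that $h_2$ has at least eleven non-zero eigenvalues. If the law of $h_1(X)$ is not singular, or if $h$ has degree two and $h_1(X)$ satisfies Cram\'er's condition, then $\Delta_2=O(N^{-3/2})$.
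\end{col}

Under an eigenvalue condition of this kind, \cite{BGZ86} gives $o(N^{-1})$. The closest analogues of our theorems concern {\it degenerate} statistics, which have non-Gaussian limits. For these, G\"otze (1979, 1984) \cite{G79,G84} proved expansions by a Weyl type symmetrization. Bentkus and G\"otze (1997, 1999) \cite{BG97,BG99} proved the optimal bound $O(N^{-1})$ for quadratic forms and degenerate $U$-statistics with nine non-zero eigenvalues. The scale $N^{-3/2}$ also appears in the anticoncentration theorem of Kwan, Sah, Sauermann and Sawhney (2023) \cite{KSSS} for edge counts in Ramsey graphs.

We borrow several ideas. The proof of Theorem \ref{T1} uses G\"otze's symmetrization on blocks whose size depends on the frequency, as is also done in combinatorial local limit theorems, see e.g.\ \cite{SS}. The three-block symmetrization, the idea of a multiplicative inequality for characteristic functions, and its use through level sets are due to Bentkus and G\"otze \cite{BG96,BG97,BG99}. As in \cite{BGZ97,BlG}, we keep the oscillating factor in the inversion integral.

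Two further ingredients are needed for Theorem \ref{T2}. The first is a multiplicative inequality that remains true when the linear part is confined to an interval of length $N^{-1/2}$ (Lemma \ref{Lmult}). It gains the factor $N^{-1/2}$ over the degenerate case. The second is a conditioning which turns a general symmetric statistic into a quadratic one without losing eigenvalues (Lemma \ref{Lred}).

Section 2 derives Theorems \ref{T1} and \ref{T2} from four lemmas, which are proved in Sections 3--6. Appendix 1 contains two standard inequalities, and Appendix 2 treats Example 1 and Theorem \ref{T3}.

\section{Proofs of Theorems 1 and 2}

{\bf 2.1.} We first describe the plan. Put $\varphi(t)=\E e^{it\TT_q}$. For small $t$ we expand $\varphi$ in cumulants. Cram\'er's condition makes $\varphi(t)$ negligible almost up to $|t|=N$. A kernel $g_j$ of large rank does the same, roughly, for $N^{(j-1)/2}<|t|<N^{j-1/2}$, and the chain condition makes these ranges overlap. In Theorem \ref{T2} we must go all the way to $|t|=N^{3/2}$. There we bound an oscillatory integral of the characteristic function, rather than its modulus.

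\medskip
{\bf 2.2.} Positive constants $C,c$ depend only on $M,\delta$ and the fixed parameters $d,\e,p,k,a,\eta$. They may change from line to line. We may assume that $N$ exceeds such a constant. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, $\delta_x$ for a point mass, and $S(f)=\int f\,dS$ for a signed measure $S$.

By (i) and orthogonality, $1-C/N\le\|g\|_2^2\le1$. Condition (ii) and the inequality $1-\cos lx\le l^2(1-\cos x)$, used with $l=\lceil1/|v|\rceil$, give
\begin{equation}\label{cr}
|\E e^{ivg(X)}|\le\exp\{-c\min(v^2,1)\},\qquad|v|\le N^{1/2}.
\end{equation}
Under (ii$'$) this holds for all $v$. Indeed, $\varpi$ puts mass at least $1/2$ on $\{z^2\le2/\delta\}$. For $|v|\ge1$ and any $b$, the part of this interval where $1-\cos(vz-b)\le\gamma$ has length $O(\gamma^{1/2})$. Since $\varpi\le M$, it follows that $|\hat\varpi(v)|\le1-c$.

\begin{lem}\label{Lsmall}
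Let $0<\eta\le1/16$ and $0\le s\le2d-2$, and assume {\rm(i)} with $p\ge p(d,\eta)$. Then $|\lambda_r|\le C$ for $r\le p$, and
\[
|\varphi(t)-\hat G_s(t)|\le C|t|N^{-(s+1)/2}\bigl(e^{-t^2/8}+N^{-1}\bigr),\qquad|t|\le N^\eta.
\]
\end{lem}

\begin{lem}\label{Llarge}
Let $a>0$ and $0<\eta\le1/(8d)$, and let $p,k$ be large enough in terms of $a,d,\eta$. Under {\rm(i)} and {\rm(ii)} we have $|\varphi(t)|\le CN^{-a}$
\begin{enumerate}
\item[(a)] for $N^\eta\le|t|\le N^{1-\eta}$;
\item[(b)] for $N^{(j-1)/2+2\eta}\le|t|\le N^{j-1/2-2j\eta}$, if $2\le j\le d$ and $g_j$ satisfies {\rm(iii)}.
\end{enumerate}
\end{lem}

The next lemma concerns an arbitrary quadratic statistic. It requires no smoothness condition.

\begin{lem}\label{Lquad}
Let $Y_1,\dots,Y_n$ be independent and identically distributed. Let $g$ be centered and let $\psi$ be symmetric and degenerate. Assume {\rm(iv)}, $\|g\|_2\ge\delta$ and $\|g\|_{5000},\|\psi\|_{5000}\le M$. Put
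\[
Z=\sum_{i}g(Y_i)+\frac1n\sum_{i<j}\psi(Y_i,Y_j).
\]
Let $\omega$ be a smooth function supported in $\{n^{0.23}\le|u|\le n\}$, with $|\omega^{(l)}|\le M$ for $0\le l\le400$. Then, for $n\ge C$ and all real $y$,
\[
\Bigl|\int\E e^{iu(Z-y)}\,\omega(u)\frac{du}u\Bigr|\le Cn^{-3/2}\bigl(1+|y|/\sqrt n\bigr)^{-2}.
\]
\end{lem}

\begin{lem}\label{Lred}
Under the assumptions of Theorem \ref{T2}{\rm(a)} there are a $\sigma$-field $\F$, an event $\mathcal G\in\F$ with $\P(\mathcal G)\ge1-CN^{-2}$, and $\F$-measurable variables $T_0$ and $n$ such that, on $\mathcal G$,
\[
\TT_q=T_0+nN^{-3/2}Z+R,\qquad n\asymp N^{0.66},\qquad\E(|R|^p\mid\F)\le CN^{-1.51p}.
\]
Here, conditionally on $\F$, $Z$ is a statistic as in Lemma \ref{Lquad}, with constants depending only on $M$ and $\delta$.
\end{lem}

\medskip
{\bf 2.3.} {\it Proof of Theorem \ref{T1}.} By Lemma \ref{Lsmall}, $|G_s'|\le C$. Hence a perturbation of $\TT$ which exceeds $w$ with probability $O(w)$ changes $\Delta_s$ by $O(w)$. By (i),
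\[
\P\{|\TT-\TT_q|>N^{-d}\}\le CN^{-d},
\]
so we may replace $\TT$ by $\TT_q$. Let $F_q$ be its distribution function.

We may assume $\e\le1/4$. Take $\eta=\e/(2d)$ and $a=d$. Range (a) of Lemma \ref{Llarge} overlaps range (b) for $j=2$. The ranges of consecutive members $j<j'$ of the chain overlap as well, because
\[
(j'-1)/2+2\eta\le j-1+2\eta\le j-1/2-2j\eta.
\]
Thus $|\varphi(t)|\le CN^{-d}$ for $N^\eta\le|t|\le t_*:=N^{d-1/2-\e}$. By Esseen's inequality \cite[Chapter V]{P},
\[
\sup|F_q-G_s|\le C\int_{|t|\le t_*}|\varphi(t)-\hat G_s(t)|\frac{dt}{|t|}+\frac C{t_*}.
\]
By Lemma \ref{Lsmall}, the range $|t|\le N^\eta$ contributes $O(N^{-(s+1)/2})$. The rest of the integral is $O(N^{-d}\ln N)$. \qed

\medskip
{\bf 2.4.} {\it Proof of Theorem \ref{T2}.} Put $H=N^{3/2}$, $\tau=N^{0.995}$ and $G=G_2$. Lemmas \ref{Lsmall} and \ref{Llarge}(a), with $\eta=0.005$ and $a=2$, give
\begin{equation}\label{low}
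\int_{|t|\le\tau}|\varphi(t)-\hat G(t)|\frac{dt}{|t|}\le\frac CH,\qquad\int_{|t|\le\tau}|\varphi(t)|\,dt\le C.
\end{equation}
Esseen's concentration inequality \cite[Chapter III]{P} bounds the probability of an interval of length $w$ by $Cw\int_{|t|\le1/w}|\varphi|$. Summing over adjacent intervals, we get
\begin{equation}\label{conc}
\sup_x\E\bigl(1+|\TT_q-x|/w\bigr)^{-2}\le Cw,\qquad w\ge1/\tau.
\end{equation}

{\it The quadratic approximation.} In case (a) we apply Lemma \ref{Lred}, and put $\tilde\TT=\TT_q-R$ on $\mathcal G$ and $\tilde\TT=\TT_q$ elsewhere. In case (b) the statistic $\tilde\TT=\TT$ already has the form $nH^{-1}Z$ with $n=N$. In both cases Markov's inequality gives
\begin{equation}\label{close}
\P\{|\tilde\TT-\TT_q|>1/H\}\le C/H.
\end{equation}
As in 2.3, it suffices to prove $\sup|\tilde F-G|\le C/H$ for the distribution function $\tilde F$ of $\tilde\TT$.

{\it A smoothing inequality.} Fix an even probability density $\mu$ whose Fourier transform is smooth and supported in $[-1,1]$, and put $\mu_H(x)=H\mu(Hx)$. Since $|G'|\le C$, Lemma 12.1 of \cite{BR} gives
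\[
\sup|\tilde F-G|\le2\sup|(\tilde F-G)*\mu_H|+C/H.
\]
Let $\chi$ be a real Schwartz function with $\hat\chi=1$ on $[-1/2,1/2]$ and $\hat\chi=0$ outside $[-1,1]$. Put $\chi_\tau(x)=\tau\chi(\tau x)$ and $\omega_0(t)=\hat\mu(t/H)(1-\hat\chi(t/\tau))$. By Fourier inversion and the decay of $\hat G$,
\[
\sup|(\tilde F-G)*\mu_H|\le\sup|(\tilde F-G)*\chi_\tau|+\sup_x|I(x)|+\frac CH,
\]
where $I(x)=\int\E e^{it(\tilde\TT-x)}\omega_0(t)\,dt/t$.

By \eqref{low}, $\sup|(F_q-G)*\chi_\tau|\le C/H$. By \eqref{close} and \eqref{conc},
\[
|(\tilde F-F_q)*\chi_\tau(x)|=\Bigl|\E\int_{\tau(x-\TT_q)}^{\tau(x-\tilde\TT)}\chi\Bigr|
\le\frac{C\tau}H\,\E(1+\tau|\TT_q-x|)^{-2}+\frac CH\le\frac CH.
\]

{\it The integral $I(x)$.} Substitute $u=tn/H$. The function $\omega(u)=\omega_0(uH/n)$ has bounded derivatives and is supported in $n\tau/(2H)\le|u|\le n$. In both cases $n\tau/(2H)\ge n^{0.23}$; in case (a) this is because $0.66-0.505>0.23\cdot0.66$.

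In case (b), Lemma \ref{Lquad} now gives $|I(x)|\le C/H$. In case (a) we apply it conditionally on $\F$. With $w=N^{-0.51}\asymp n^{3/2}/H$ we obtain
\[
|I(x)|\le\frac C{wH}\,\E\,\mathbf 1_{\mathcal G}\bigl(1+|T_0-x|/w\bigr)^{-2}+CN^{-2}\ln N.
\]
On $\mathcal G$, Chebyshev's inequality gives $\P\{|\TT_q-T_0|\le Cw\mid\F\}\ge1/2$. So the last expectation is at most $C\,\E(1+|\TT_q-x|/w)^{-2}$, which is $O(w)$ by \eqref{conc}. Hence $|I(x)|\le C/H$. \qed

\section{Large frequencies}

In this section we prove Lemma \ref{Llarge}.

\medskip
{\bf 3.1.} {\it Comparison with a Gaussian form.} For a centered function $f$ put
\[
\beta(f)=\tfrac12\bigl(1+|\E e^{if(X)}|^2\bigr).
\]
The inequality $1-\cos x\ge x^2/3-|x|^p$, applied to $x=f(X_1)-f(X_2)$, yields
\begin{equation}\label{beta}
|\E e^{if(X)}|^{2m}\le\beta(f)^m\le\exp\bigl\{-m\|f\|_2^2/3+2^pm\|f\|_p^p\bigr\}.
\end{equation}
Write $B(S_1,\dots,S_j)=\int g_j\,dS_1\cdots dS_j$.

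\begin{lem}\label{Lgauss}
Assume $\|g_j\|_p\le M$ and {\rm(iii)}. Let $S_1,\dots,S_j$ be independent copies of $\sum_{i\le m}(\delta_{X_i}-\delta_{X_i'})$, where all $X_i,X_i'$ are independent with law $P_X$. Then for $\theta\ne0$,
\[
\E e^{i\theta B(S_1,\dots,S_j)}\le C\bigl(|\theta|m^{j/2}\bigr)^{-k/2}+Cm\bigl(|\theta|m^{(j-1)/2}\bigr)^p.
\]
\end{lem}

\begin{proof}
Let $\xi_{l,a}$ be independent standard normal variables. Let $W_l$ be the measure with $P_X$-density $(2m/3k)^{1/2}\sum_a\xi_{l,a}f_{l,a}$. We replace $S_l$ by $W_l$ for $l=1,\dots,j$ in turn. At step $l$ consider the random centered function
\[
f(x)=\theta B(W_1,\dots,W_{l-1},\delta_x,S_{l+1},\dots,S_j).
\]
Integration against $f_{i,a}$ does not increase the $L^p$ norm of a kernel and preserves degeneracy in the other arguments. Lemma \ref{Lmom} therefore gives $\E\|f\|_p^p\le C(|\theta|m^{(j-1)/2})^p$.

We use \eqref{beta} if $m\|f\|_p^p\le1$, and the trivial bound otherwise. Since $\|f\|_2^2\ge k^{-1}\sum_a\langle f,f_{l,a}\rangle^2$, we get
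\[
0\le\E_{S_l}e^{iS_l(f)}\le Ce^{-m\|f\|_2^2/3}+m\|f\|_p^p\le C\,\E_{W_l}e^{iW_l(f)}+m\|f\|_p^p.
\]
Here subscripts indicate the variables being integrated.

After $j$ steps, by (iii), the main term is $C(\E e^{iu\xi_{1,1}\cdots\xi_{j,1}})^k$ with $u=c\theta m^{j/2}$. Integrate over $\xi_{j,1}$, and use $e^{-z^2/2}\le|z|^{-1/2}$ and $\E|\xi_{1,1}|^{-1/2}<\infty$. This bounds the main term by $C|u|^{-k/2}$.
\end{proof}

{\bf 3.2.} {\it Removing the terms of higher order.} Fix $1\le j\le d$ and $|t|\le N^{d-1/2}$, and put $L=\lceil2a/\eta\rceil$. We may assume $p\ge L$. Take disjoint index sets $O_1,\dots,O_j$ of size $m\ge2qL$, and put
\[
\theta=tN^{1/2-j},\qquad u=|\theta|m^{j/2}.
\]
Let $R$ be the sum of those $T_A$ for which $j<|A|\le q$ and $A$ meets every $O_l$. There are at most $m^jN^{r-j}$ such sets of size $r$, so Lemma \ref{Lmom} gives $\|tR\|_p\le CuN^{-1/2}$. By Taylor's formula,
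\[
|\varphi(t)|\le\sum_{r<L}|t|^r\bigl|\E e^{it(\TT_q-R)}R^r\bigr|+C(uN^{-1/2})^L.
\]
Expand $R^r$ into products $T_{A_1}\cdots T_{A_r}$. Their $L^1$ norms add up to at most $(C\sqrt N)^r$, because $\sum_{|A|\le q}\|T_A\|_p\le C\sqrt N$.

For a given product choose sets $O_l'\subset O_l$ of size $m'=m-qL$ which avoid $A_1\cup\dots\cup A_r$. Condition on all observations outside these sets, so that the product becomes a constant. A term of $\TT_q-R$ which meets all the $O_l'$ has exactly one index in each of them and no other index. By Lemma \ref{Lsym}(a), the conditional expectation of $e^{it(\TT_q-R)}$ is at most $b^{2^{-j}}$ in modulus. Here $b=\E e^{i\theta B(S_1,\dots,S_j)}$, formed with $m'$ in place of $m$. Consequently
\begin{equation}\label{master}
|\varphi(t)|\le CN^{dL}\,b^{2^{-j}}+C(uN^{-1/2})^L.
\end{equation}

\medskip
{\bf 3.3.} {\it Choice of the block size.} For part (a) take $j=1$ and $m=\lceil N^\eta\max(N/t^2,1)\rceil\le N$. Then $u\le CN^{(1-\eta)/2}$. Moreover $b=|\E e^{i\theta g(X)}|^{2m'}\le e^{-cN^\eta}$ by \eqref{cr}. So \eqref{master} is $O(N^{-a})$.

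For part (b) take $m=\lceil(N^\eta/|\theta|)^{2/j}\rceil$. In the stated range of $t$ we have $N^{4\eta}\le m\le N^{1-2\eta/j}+1$, so the blocks exist. Also $u\asymp N^\eta$ and $|\theta|m^{(j-1)/2}\le CN^{-\eta}$. Lemma \ref{Lgauss} gives $b\le CN^{-\eta k/2}+CN^{1-\eta p}$. For large $k$ and $p$, \eqref{master} is again $O(N^{-a})$. \qed

\section{Multiplicative concentration bound}

In this section we prove Lemma \ref{Lquad}. We use its notation, with $p=5000$. Write $Z=\Sigma+Q$, where $\Sigma=\sum_ig(Y_i)$, and put $B(S_1,S_2)=\int\psi\,dS_1dS_2$. The functional $\beta$ now refers to the law of $Y_1$. The Berry--Esseen theorem gives
\begin{equation}\label{BE}
\sup_y\P\Bigl\{\Bigl|\sum_{i\in O}g(Y_i)-y\Bigr|\le4\Bigr\}\le Cn^{-1/2},\qquad|O|\ge n/4.
\end{equation}
Fix a smooth probability density $\rho$ supported in $[-1,1]$, and define
\[
K(u)=\sqrt n\,\sup_y\bigl|\E e^{iuZ}\rho(\Sigma-y)\bigr|.
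\]
Then $K(-u)=K(u)\le C$ by \eqref{BE}, and $K(0)\ge c$ by Chebyshev's inequality.

\begin{lem}\label{Lmult}
Put $\Lambda(s)=\min(s,n/s)$, with $\Lambda(0)=0$. For all real $u,u'$,
\[
K(u)K(u')\le C\bigl(1+\Lambda(|u-u'|)\bigr)^{-4.4}.
\]
\end{lem}

{\bf 4.1.} {\it Proof of Lemma \ref{Lmult}.} Put $\theta=(u-u')/n$ and $\Lambda=\Lambda(|u-u'|)$. We may assume that $\Lambda$ is large. Let
\[
m=\lfloor\min(n/4,|\theta|^{-1.99})\rfloor.
\]
Since $\Lambda=\min(n|\theta|,1/|\theta|)$, we have
\begin{equation}\label{m}
m\ge c\Lambda,\qquad|\theta|m\ge c\Lambda^{0.99},\qquad|\theta|\sqrt m\le m^{-1/400}.
\end{equation}

{\it Step 1. Exchanging observations.} Let $\Sigma',Z'$ be computed from an independent sample $Y_1',\dots,Y_n'$. We have to bound, uniformly in $y,y'$,
\[
J=n\bigl|\E e^{iuZ-iu'Z'}\rho(\Sigma-y)\rho(\Sigma'-y')\bigr|.
\]
Take three disjoint blocks $O_1,O_2,O_3$ of $m$ indices. For $i$ in these blocks let $\alpha_i$ be independent and uniform on $\{0,1\}$, and exchange $Y_i$ with $Y_i'$ when $\alpha_i=1$. This preserves the joint law of the two samples. Put
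\[
V_l=\sum_{i\in O_l}\alpha_i(\delta_{Y_i'}-\delta_{Y_i}).
\]
The exchange adds $\sum_lV_l(g)$ to $\Sigma$ and subtracts it from $\Sigma'$. It adds $V_l$ to the counting measure of block $l$ in the first sample, and subtracts it in the second. By bilinearity, $uZ-u'Z'$ therefore becomes
\begin{equation}\label{phase}
\theta\bigl(B(V_1,V_2)+B(V_2,V_3)+B(V_1,V_3)\bigr)
\end{equation}
plus terms which each involve the $\alpha_i$ of at most one block. Only the difference $u-u'$ enters \eqref{phase}.

{\it Step 2. Symmetrization on slices.} Fix the two samples as they were before the exchange, and let $\E_\alpha$ denote expectation over the $\alpha_i$. Insert the identity
\[
1=\iiint\rho_1\rho_2\rho_3\,da_1da_2da_3,\qquad\rho_l=\rho(V_l(g)-a_l).
\]
The integrand corresponding to $(a_1,a_2,a_3)$ vanishes unless
\begin{equation}\label{event}
|\Sigma+a_1+a_2+a_3-y|\le4,\qquad|\Sigma'-a_1-a_2-a_3-y'|\le4.
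\end{equation}
On this event, write the two cut-off factors in $J$ as Fourier integrals. As $\hat\rho$ is integrable, this costs a constant factor and only adds one-block terms to the exponent.

Put $p_l=\E_\alpha\rho_l$. Let bars refer to an independent copy $\bar\alpha$ of $\alpha$, and put $S_l=V_l-\bar V_l$ and
\[
c_{12}=\E_{\alpha,\bar\alpha}\,\rho_1\bar\rho_1\rho_2\bar\rho_2\,e^{i\theta B(S_1,S_2)}\in[0,p_1^2p_2^2].
\]
Define $c_{23}$ in the same way. Apply Lemma \ref{Lsym}(b) with the law of the $\alpha_i$ in block $l$ reweighted by $\rho_l/p_l$; there is nothing to estimate if some $p_l=0$. It bounds the $\E_\alpha$-expectation of the integrand by
\[
Cp_1p_2p_3\Bigl(\frac{c_{12}}{p_1^2p_2^2}\Bigr)^{1/4}\Bigl(\frac{c_{23}}{p_2^2p_3^2}\Bigr)^{1/4}\le C\bigl(p_3c_{12}^{1/2}+p_1c_{23}^{1/2}\bigr).
\]
This bound depends only on the observations in the three blocks. Given these, \eqref{event} has probability at most $C/n$, by \eqref{BE} for each sample. Since $\int p_l\,da_l=1$, symmetry gives
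\[
J\le C\,\E\iint c_{12}^{1/2}\,da_1da_2 .
\]
On the square $|a_1|,|a_2|\le\Lambda^{0.05}\sqrt m$ we use the Cauchy--Schwarz inequality. Outside it we use $c_{12}^{1/2}\le p_1p_2$ and $\|V_l(g)\|_p\le C\sqrt m$. The result is
\begin{equation}\label{J}
J\le C\Lambda^{0.05}\Psi^{1/2}+C\Lambda^{-250},\qquad
\Psi=m\,\E\,\nu(S_1(g))\,\nu(S_2(g))\,e^{i\theta B(S_1,S_2)},
\end{equation}
where $\nu(z)=\int\rho(z+a)\rho(a)\,da$.

{\it Step 3. One block.} Unconditionally, $S_1$ and $S_2$ are independent and $\E e^{iS_l(f)}=\beta(f)^m$. Hence, for centered $f$,
\begin{equation}\label{pos}
\E\,\nu(S_l(g))e^{iS_l(f)}=\frac1{2\pi}\int\hat\nu(v)\,\beta(vg+f)^m\,dv.
\end{equation}
This is non-negative whenever $\hat\nu\ge0$, which is the case for our $\nu$. So $\Psi$ does not decrease if we replace its two factors $\nu$, one after the other, by a larger function with non-negative Fourier transform. We take $C(\sin(v_0z/2)/z)^2$, where $v_0$ is a small constant, and denote it again by $\nu$. Now $\hat\nu$ is bounded and supported in $[-v_0,v_0]$.

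We claim that
\[
\beta(vg+f)^m\le Ce^{-m\|vg+f\|_2^2/6}\qquad\text{if }|v|\le v_0\text{ and }m\|f\|_p^p\le1.
\]
If $|v|\le2m^{-1/p}/\delta$, then $m\|vg+f\|_p^p\le C$ and \eqref{beta} applies. Otherwise $\|f\|_p\le\delta|v|/2$, so that $\|vg+f\|_2\ge\delta|v|/2$ and $\|vg+f\|_p\le C|v|$. For small $v_0$ the positive term in the exponent of \eqref{beta} is then at most half of the negative one. This proves the claim.

Let $\Pi$ be the projection onto the orthogonal complement of $g$. Integrating over $v$ in \eqref{pos}, we obtain for every centered $f$
\begin{equation}\label{one}
\E\,\nu(S_l(g))e^{iS_l(f)}\le Cm^{-1/2}e^{-m\|\Pi f\|_2^2/6}+Cm\|f\|_p^p.
\end{equation}

{\it Step 4. Two blocks.} Let $\mathcal A$ be the operator with kernel $\psi$. By (iv), $\Pi\mathcal A\Pi$ has orthonormal eigenfunctions $e_1,\dots,e_9\perp g$ with eigenvalues $|\gamma_a|\ge\delta$. Put $W=\sum_a\xi_ae_a$, with independent standard normal $\xi_a$.

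Apply \eqref{one} to $S_2$ with $f(x)=\theta B(S_1,\delta_x)$. We have $\E\|f\|_p^p\le C(|\theta|\sqrt m)^p$ and
\[
e^{-m\|\Pi f\|_2^2/6}\le\E_We^{i\sqrt{m/3}\langle f,W\rangle}=\E_We^{iS_1(f_W)},\qquad f_W=\sqrt{m/3}\;\theta\mathcal AW.
\]
Next apply \eqref{one} to $S_1$ with $f_W$. Again $\E\|f_W\|_p^p\le C(|\theta|\sqrt m)^p$, and $\|\Pi f_W\|_2^2=\frac13m\theta^2\sum_a\gamma_a^2\xi_a^2$. Therefore
\begin{align*}
\Psi&\le C\,\E\exp\Bigl\{-c\,m^2\theta^2\sum_{a\le9}\xi_a^2\Bigr\}+Cm^2(|\theta|\sqrt m)^p\\
&\le C(|\theta|m)^{-9}+Cm^{-10}\le C\Lambda^{-8.91},
\end{align*}
by \eqref{m}. Now \eqref{J} gives $J\le C\Lambda^{-4.4}$. \qed

\medskip
{\bf 4.2.} {\it Proof of Lemma \ref{Lquad}.} For an integer $j$ put $K_j=\sup_{|u-j|\le1}K(u)$. Lemma \ref{Lmult} and $K(0)\ge c$ give
\begin{equation}\label{Kj}
K_jK_{j'}\le C(1+\Lambda(|j-j'|))^{-4.4},\qquad K_j\le C(1+\Lambda(|j|))^{-4.4}.
\end{equation}

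{\it Step 1. Unit windows.} Choose a smooth $\vartheta$ supported in $[-1,1]$ with $\sum_j\vartheta(u-j)=1$. The integral in the lemma equals $\sum_jI_j/j$, summed over $n^{0.23}-1\le|j|\le n+1$, where
\[
I_j=\E e^{ij(Z-y)}w_j(Z-y),\qquad w_j(z)=\int e^{ivz}\vartheta(v)\omega(j+v)\frac j{j+v}\,dv.
\]
Integration by parts gives $|w_j(z)|\le C(1+|z|)^{-400}$. Write $I_j=\int I_j(a)\,da$, where $I_j(a)$ has the additional factor $\rho(\Sigma-y-a)$ under the expectation. By the definition of $K$,
\begin{equation}\label{Ia}
|I_j(a)|\le Cn^{-1/2}K_j.
\end{equation}

For a second bound we note that
\begin{equation}\label{weight}
\sup_z\E\,\rho(\Sigma-z)\bigl(1+|Q|+|\Sigma|/\sqrt n\bigr)^{600}\le Cn^{-1/2}.
\end{equation}
To see this, split the sample into three nearly equal parts. Then $Q$ and $\Sigma/\sqrt n$ split into nine sums. Each is bounded in $L^{600}$ and is independent of one of the parts, to which \eqref{BE} applies.

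If $|\Sigma-y-a|\le1$, then
\[
1+|a|\le2(1+|Z-y|)(1+|Q|),\qquad1+|y|/\sqrt n\le2(1+|a|)(1+|\Sigma|/\sqrt n).
\]
So \eqref{weight} gives $|I_j(a)|\le Cn^{-1/2}(1+|a|)^{-200}(1+|y|/\sqrt n)^{-200}$. Take the geometric mean of \eqref{Ia} and this bound, with weights $0.99$ and $0.01$, and integrate over $a$. We get
\[
|I_j|\le Cn^{-1/2}K_j^{0.99}(1+|y|/\sqrt n)^{-2}.
\]

{\it Step 2. Level sets.} It remains to prove $\sum_jK_j^{0.99}/j\le C/n$, where $n^{0.23}-1\le j\le n+1$. By \eqref{Kj}, the terms with $j\le\sqrt n$ contribute at most $Cn^{-0.23\cdot4.356}\le C/n$.

For $0<\lambda\le\sup K$ let $\mathcal N_\lambda$ be the set of integers $\sqrt n<j\le n+1$ with $K_j>\lambda$. Put $D=C_1\lambda^{-2/4.4}\ge2$, with a large constant $C_1$. By \eqref{Kj}, every element of $\mathcal N_\lambda$ is at least $n/D$, and any two elements differ by less than $D$ or by more than $n/D$. Thus each interval $[ln/D,(l+1)n/D)$ contains at most $D+1$ elements, and
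\[
\sum_{j\in\mathcal N_\lambda}\frac1j\le\sum_{1\le l\le2D}\frac{(D+1)D}{ln}\le\frac{CD^2\ln D}n\le\frac Cn\lambda^{-0.92}.
\]
We multiply by $0.99\lambda^{-0.01}$ and integrate over $\lambda$. The integral converges, so the terms with $j>\sqrt n$ also contribute at most $C/n$. \qed

\section{Reduction to a quadratic statistic}

Here we prove Lemma \ref{Lred}; recall that $q=6$. If only $n\ll N^{2/3}$ observations are allowed to vary, the cubic part of $\TT_q$ in these observations is below $N^{-3/2}$. But the linear part is then $N/n$ times too large for Lemma \ref{Lquad}. We therefore vary only groups of observations whose $g$-sum lies in an interval of length about $n/N$.

\medskip
{\bf 5.1.} {\it Selected groups.} By (ii$'$), on an enlarged probability space we can mark the observations independently, each with probability $\delta$, so that $g(X)$ has density $\varpi$ given that $X$ is marked. The law $P^*$ of a marked observation satisfies $P^*\le P_X/\delta$.

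Divide the sample into $\lfloor N/r\rfloor$ groups of $r$ observations and a remainder. The constant $r$ is chosen in 5.2. For a group $(X_1,\dots,X_r)$ put $\Gamma=\sum_{i\le r}g(X_i)$. Call the group {\it selected} if its first seven members are marked and
\[
\Gamma\in I:=[0,N^{-0.34}].
\]
The law $P'$ of a selected group is the product law $P^\circ=(P^*)^7\otimes P_X^{r-7}$ conditioned on $\Gamma\in I$. We write $\E'$ for expectation under $P'$ or its powers.

\medskip
{\bf 5.2.} {\it The eigenvalues survive.} Until $r$ is fixed, constants do not depend on it. We have $\int|\hat\varpi|^2\le C$, and \eqref{cr} holds for all $v$. Consequently, for $0\le l\le3$ and large $r$,
\begin{equation}\label{int}
\sqrt r\int\min(|v|,1)^l\,|\hat\varpi(v)|^2\,|\E e^{ivg(X)}|^{r-9}\,dv\le Cr^{-l/2}.
\end{equation}
Let $\varpi_r$ be the density of $\Gamma$ under $P^\circ$. With the same majorant, the Fourier proof of the local limit theorem gives $\varpi_r\asymp r^{-1/2}$ on $[0,1]$, for $r\ge C$. Also by Fourier inversion, if at most two of the $f_i$ differ from $1$, then for almost all $z\in I$,
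\begin{equation}\label{inv}
\E'\Bigl(\prod_if_i(X_i)\Bigm|\Gamma=z\Bigr)=\frac1{2\pi\varpi_r(z)}\int e^{-ivz}\prod_i\E^\circ f_i(X_i)e^{ivg(X_i)}\,dv.
\end{equation}

Let $e_1,\dots,e_9$ be orthonormal eigenfunctions of $\psi^{**}$ with eigenvalues $|\gamma_a|\ge\delta$, and let $e$ be one of them. It is orthogonal to $1$ and $g$, and the eigenvalue equation gives $\|e\|_4\le C$. Let $f$ be centered, with $\|f\|_2=1$. Taylor's formula gives
\begin{gather*}
|\E\,e(X)e^{ivg(X)}|\le C\min(|v|,1)^2,\\
|\E f(X)e^{ivg(X)}|+\bigl|\E\bigl(e(X)f(X)-\langle e,f\rangle\bigr)e^{ivg(X)}\bigr|\le C\min(|v|,1).
\end{gather*}
For a marked coordinate we use only $\int|f|\,dP^*\le C$. From \eqref{int} and \eqref{inv} we obtain
\[
\E'(e(X_r)\mid\Gamma)=O(r^{-1}),\qquad\E'\Bigl(\sum_if(X_i)\Bigm|\Gamma\Bigr)=O(r^{1/2}),
\]
\[
\E'(e(X_r)f(X_i)\mid\Gamma)=
\begin{cases}O(r^{-1}),&i\le7,\\O(r^{-3/2}),&7<i<r,\\\langle e,f\rangle+O(r^{-1/2}),&i=r.\end{cases}
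\]
Put $\phi_a=e_a(X_r)-\E'(e_a(X_r)\mid\Gamma)$. These estimates say that
\[
\E'\phi_a\sum_if(X_i)=\langle e_a',f\rangle\quad\text{for all }f\in L^2,\qquad\text{where }\|e_a'-e_a\|_2\le Cr^{-1/2}.
\]
Let $\psi'$ be the kernel $\sum_{i,j\le r}\psi(x_i,x_j')$ of two groups, centered in each argument with respect to $P'$. Then
\begin{equation}\label{matrix}
\E'\,\psi'\cdot(\phi_a\otimes\phi_b)=\langle\psi,e_a'\otimes e_b'\rangle=\gamma_a\mathbf 1_{\{a=b\}}+O(r^{-1/2}).
\end{equation}
We fix $r$ so large that all singular values of this $9\times9$ matrix are at least $\delta/2$.

Any six coordinates of a group leave out one of the seven marked ones. Given these six, $\Gamma\in I$ has $P^\circ$-probability at most $M|I|$, while $P^\circ\{\Gamma\in I\}\asymp|I|$. Hence
\begin{equation}\label{dom}
\text{under $P'$, any six coordinates have joint law at most $CP_X^6$.}
\end{equation}
In particular the $\phi_a$ are bounded in $L^2(P')$. They are orthogonal to $\Gamma'=\Gamma-\E'\Gamma$. So \eqref{matrix} shows that the pair $(\Gamma',\psi')$ satisfies (iv), with a constant $c$ in place of $\delta$. Finally, $|\Gamma'|\le|I|$ and $\E'\Gamma'^2\ge c|I|^2$, because $\Gamma$ has density at most $C/|I|$ under $P'$.

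\medskip
{\bf 5.3.} {\it The conditional decomposition.} Let $\F$ be generated by the set of selected groups and by all observations outside them. The number $n$ of selected groups is binomial, and $n\asymp N^{0.66}$ except on an event of exponentially small probability. Given $\F$, the selected groups are independent with law $P'$, and $\TT_q$ is a symmetric function of them. Let $T_0=\E(\TT_q\mid\F)$. Let $h_1,\dots,h_6$ be the $\F$-measurable kernels of the conditional Hoeffding decomposition, taken without normalizing factors.

Fix a set $\mathcal B$ of $j$ groups and condition only on their being selected. All other observations then keep their original joint law. Let $D_{\mathcal B}$ be the operator of centering with respect to $P'$ in each group of $\mathcal B$. The value of $h_j$ at these groups is the conditional expectation of $D_{\mathcal B}\TT_q$, given these groups and $\F$.

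The operator $D_{\mathcal B}$ annihilates $T_A$ unless $A$ meets every group of $\mathcal B$. The remaining terms with $|A|=j$ give a non-random kernel $h_j^0$. By \eqref{dom},
\[
\|h_j^0\|_p\le CN^{1/2-j},\qquad h_1^0=N^{-1/2}\Gamma',\qquad h_2^0=N^{-3/2}\psi',
\]
where norms of kernels now refer to $P'$. Sort the terms with $|A|=j'>j$ according to the part of $A$ inside the groups of $\mathcal B$. There are $O(1)$ classes, each with at most $N^{j'-j}$ terms. By Lemma \ref{Lmom} and \eqref{dom}, their sum has $L^p$ norm at most $CN^{1/2-j'+(j'-j)/2}\le CN^{-j}$. Jensen's inequality now gives
\[
\E\bigl(\|h_j-h_j^0\|_p^p\bigm|\text{the groups of $\mathcal B$ are selected}\bigr)\le CN^{-jp}.
\]

Let $\mathcal G$ be the event that $n\asymp N^{0.66}$ and $\|h_j-h_j^0\|_p\le N^{-j+0.1}$ for all $j\le6$. Markov's inequality and summation over $\mathcal B$ give $1-\P(\mathcal G)\le CN^{6-0.1p}\le CN^{-2}$.

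On $\mathcal G$, the parts of orders one and two add up to $nN^{-3/2}Z$, where $Z$ has the kernels
\[
\frac{N^{3/2}}nh_1=\frac Nn\Gamma'+O(N^{-0.06}),\qquad N^{3/2}h_2=\psi'+O(N^{-0.4}),
\]
with errors measured in $L^p$. Since $N/n\asymp1/|I|$, the main terms satisfy the hypotheses of Lemma \ref{Lquad}, by 5.2. These hypotheses are stable under small perturbations. By Lemma \ref{Lmom}, the sum $R$ of the parts of orders $3,\dots,6$ has conditional $L^p$ norm at most
\[
C\sum_{j=3}^6n^{j/2}N^{1/2-j}\le CN^{-1.51}.
\]
This proves Lemma \ref{Lred}. \qed

\section{Expansions}

It remains to prove Lemma \ref{Lsmall}. We use the following result of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}. Suppose that $n$ random variables, each bounded by $b$, have a dependency graph with all degrees less than $D$. Then the $r$th cumulant of their sum is at most $2^{r-1}r^{r-2}nD^{r-1}b^r$ in modulus.

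\medskip
{\bf 6.1.} For a $q$-element index set $J$ put
\[
U_J=\sum_{\emptyset\ne A\subset J}\binom{N-|A|}{q-|A|}^{-1}T_A.
\]
Then $\TT_q=\sum_JU_J$ and $\|U_J\|_p\le CN^{1/2-q}$. The joint cumulant of $U_{J_1},\dots,U_{J_r}$ vanishes unless the intersection graph of $J_1,\dots,J_r$ is connected. There are at most $CN^{q+(r-1)(q-1)}$ connected tuples. H\"older's inequality therefore gives $|\kappa_r|\le CN^{1-r/2}$ for $r\le p$, which is the first assertion.

\medskip
{\bf 6.2.} Let $T'$ be the sum of those $U_J$ for which $|U_J|\le N^{1/2-q+\eta}$. Let $\kappa_r'$ be its cumulants, and put $r_0=3d+6$. For large $p$,
\[
\|\TT_q-T'\|_{r_0}\le CN^{1/2-\eta(p-r_0)/r_0}\le CN^{-2r_0}.
\]
Hence $|\varphi(t)-\E e^{itT'}|\le C|t|N^{-2r_0}$, and $|\kappa_r-\kappa_r'|\le CN^{-2r_0}$ for $r\le r_0$.

The quoted result, with $D=qN^{q-1}$, gives $|\kappa_r'|\le r!\,N(CN^{\eta-1/2})^r$ for all $r$. So for $|t|\le N^\eta$ the cumulant series of $T'$ converges, and its exponential equals $\E e^{itT'}$. Its terms with $r>r_0$ add up to $O(|t|N^{1-3r_0/8})$. Put
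\[
\Theta(z)=\sum_{r=3}^{r_0}\lambda_rz^{r-2}\frac{(it)^r}{r!}.
\]
Since $\kappa_2=1+O(N^{-q})$, we conclude that
\[
\varphi(t)=e^{-t^2/2}e^{\Theta(N^{-1/2})}+O(|t|N^{-d-1}),\qquad|t|\le N^\eta.
\]

On the disc $|z|\le(1+|t|)^{-3}$ we have $|e^{\Theta(z)}-1|\le C\min(|t|,1)$, and $N^{-1/2}$ is less than half the radius. Cauchy's estimates give
\[
\Bigl|e^{\Theta(N^{-1/2})}-1-\sum_{l=1}^sN^{-l/2}P_l(it)\Bigr|\le C|t|(1+|t|)^{3s+3}N^{-(s+1)/2}.
\]
The last two displays prove Lemma \ref{Lsmall}. \qed

\section{Appendix 1}

\begin{lem}\label{Lmom}
Let $p\ge2$. Let $f_A$ be degenerate functions of independent variables, indexed by distinct sets $A$ of size $j$. Then $\|\sum_Af_A\|_p^2\le C(p,j)\sum_A\|f_A\|_p^2$. The $f_A$ may also depend on a common independent parameter.
\end{lem}

\begin{proof}
Group the terms by the largest element of $A$. The groups $\xi_i$ are martingale differences, so the inequalities of Burkholder and Minkowski give $\|\sum\xi_i\|_p^2\le C\sum\|\xi_i\|_p^2$. In $\xi_i$, regard the $i$th variable as part of the parameter and use induction on $j$.
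\end{proof}

For a real function $\Xi$ of independent random elements $\zeta_1,\dots,\zeta_j$ put
\[
b(\Xi)=\E\exp\Bigl\{i\sum_{\sigma\in\{0,1\}^j}(-1)^{|\sigma|}\Xi(\zeta_1^{\sigma_1},\dots,\zeta_j^{\sigma_j})\Bigr\}\in[0,1],
\]
where $\zeta_l^0,\zeta_l^1$ are independent copies of $\zeta_l$. Terms of $\Xi$ which omit one of its arguments do not affect $b(\Xi)$. The next lemma goes back to \cite{G79,G84,BG96}.

\begin{lem}\label{Lsym}
{\rm(a)} We have $|\E e^{i\Xi}|\le b(\Xi)^{2^{-j}}$.

{\rm(b)} If $\Xi_{ll'}$ is a function of $(\zeta_l,\zeta_{l'})$, then
\[
|\E e^{i(\Xi_{12}+\Xi_{23}+\Xi_{13})}|\le b(\Xi_{12})^{1/4}b(\Xi_{23})^{1/4}.
\]
\end{lem}

\begin{proof}
The inequality $|\E e^{i\Xi}|^2\le\E|\E_{\zeta_l}e^{i\Xi}|^2$ replaces the exponent by its difference in $\zeta_l$. Using it for $l=1,\dots,j$ gives (a).

In (b) we use it once, with $l=2$, which removes $\Xi_{13}$. Given $\zeta_2^0,\zeta_2^1$, the expectations over $\zeta_1$ and $\zeta_3$ factorize. The two factors have mean squared moduli $b(\Xi_{12})$ and $b(\Xi_{23})$, and the Cauchy--Schwarz inequality completes the proof.
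\end{proof}

\section{Appendix 2}

{\it The conditions in Example 1.} Let $F_j$ be the distribution function with characteristic function $e^{-(d-j)|v|}$. Let $k_{d,j}$ be obtained from $F_j(x_1+\dots+x_j)$ by centering in each argument. We have $k_{d,1}(x)=\pi^{-1}\arctan(x/(d-1))$, so the variance of $\mathbb W_d$ is asymptotic to $cN^{2d-1}$. The kernels of the standardized statistic are $g_j=c_{j,N}k_{d,j}$, where the $c_{j,N}$ have positive limits. They are bounded, and $k_{d,1}(X)$ has a bounded density. This gives (i) and (ii$'$).

To check (iii), let $\phi_a\ne0$ be a function whose Fourier transform is smooth, even, non-negative and supported in $a<|v|<a+1$. Put
\[
f_{l,a}(x)=\pi(1+x^2)\phi_a(x)\quad(l<j),\qquad f_{j,a}(x)=-\pi(1+x^2)\phi_a'(x).
\]
These functions are bounded and centered. Integration by parts gives
\[
\langle k_{d,j},f_{1,a_1}\otimes\dots\otimes f_{j,a_j}\rangle=\int\phi_{a_1}*\dots*\phi_{a_j}\,dF_j
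=\frac1{2\pi}\int e^{-(d-j)|v|}\prod_l\hat\phi_{a_l}(v)\,dv.
\]
This is positive if all $a_l$ coincide and zero otherwise. After rescaling the test functions, (iii) holds for every $k$, with $\delta$ depending on $k$. In particular $\psi$ has infinite rank. Hence so has $\psi^{**}$, and (iv) follows.

\medskip
{\it Proof of Theorem \ref{T3}.} Let $U$ be the standardized $\mathbb W_d$. For a small constant $\gamma>0$ put
\[
\TT=\frac{U+\xi}{(1+\E\xi^2)^{1/2}},\qquad\xi=\gamma\sum_{j\in\mathcal D,\,j\ge2d}N^{1/2-j}\sum_{|A|=j}k_{j,j}(X_i:i\in A).
\]
The variable $\xi$ is orthogonal to $U$, and $\E\xi^2\le C\gamma^2N^{1-2d}$. By the preceding verification, $\TT$ satisfies all the required conditions.

The variable $U(1+\E\xi^2)^{-1/2}$ takes values in a lattice of span $w\asymp N^{-d+1/2}$. Let $\mathcal S$ be the set of points of $[-2,2]$ within distance $w/40$ of this lattice. For small $\gamma$, Chebyshev's inequality gives $\P\{\TT\in\mathcal S\}\ge1/2$.

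The set $\mathcal S$ consists of at most $4/w+2$ intervals. For large $N$ their total length is at most $1/4$, and $|G_s'|\le1$ because the $\lambda_r$ are bounded. Comparing the two masses of $\mathcal S$, we get $2(4/w+2)\Delta_s\ge1/4$. Thus $\Delta_s\ge cN^{-d+1/2}$. \qed

\end{document}
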